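# Monotonicity of the Robin heat content under the displacement of a spherical obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Remove a ball of radius $r$ from a ball of radius $R$ in $\mathbb R^n$, $n\ge2$, and impose Robin conditions with coefficient $\alpha$ on the inner sphere and $\beta$ on the outer one. We find a constant $\kappa_n$, depending only on the dimension, such that for $\alpha r\ge\kappa_n$ and every $\beta\in[0,\infty]$ the heat content at each time increases strictly with the distance between the centres. The case $\alpha=\beta=\infty$ is a theorem of Li. We also show that the statement is false when $\alpha r$ is small.

**Keywords:** heat content, Robin boundary condition, eccentric shell, parabolic maximum principle

**Mathematics Subject Classification (2020):** Primary 35K05; Secondary 35B50, 35P15, 49Q10

## 1. Introduction

Let $0<r<R$, $\delta=R-r$ and $0\le s<\delta$. For $x\in\mathbb R^n$ write $y=x-se_1$, and consider the shell
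$$\Omega_s=\{x:\ |x|>r,\ |y|<R\},$$
bounded by $\Sigma_1=\{|x|=r\}$ and $\Sigma_2=\{|y|=R\}$, with outward unit normal $\nu$. Given $\alpha,\beta\in[0,\infty]$, not both zero, let $u$ solve
$$u_t=\Delta u,\qquad u(\cdot,0)=1,\qquad \partial_\nu u+\alpha u=0\ \text{ on }\Sigma_1,\qquad \partial_\nu u+\beta u=0\ \text{ on }\Sigma_2 .$$
The coefficients $0$ and $\infty$ stand for the Neumann and Dirichlet conditions. If $\lambda_1(s)<\lambda_2(s)\le\cdots$ are the corresponding eigenvalues, with orthonormal eigenfunctions $\phi_k$, the heat content is
$$H(s,t)=\int_{\Omega_s}u(x,t)\,dx=\sum_{k\ge1}e^{-\lambda_k(s)t}\Big(\int_{\Omega_s}\phi_k\Big)^2 .$$
It determines $\lambda_1(s)$ and the moments $T_k(s)=k\int_0^\infty t^{k-1}H(s,t)\,dt$. The first moment is the torsional rigidity.

The following is known about the dependence on $s$.

- (K1) For $\alpha=\beta=\infty$, $\lambda_1$ decreases strictly [9, 10, 14], and the heat trace is non-decreasing [7].
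- (K2) For $\alpha=\beta=\infty$, $H(s,t)$ increases strictly for every $t>0$. This is Li's theorem [11, Theorem 1.1], our starting point.
- (K3) For $\alpha=\infty$ and $\beta=0$, $\lambda_1$ decreases strictly and $T_1$ increases strictly [2]. See [1] for related results by polarization.
- (K4) For all $\alpha,\beta\in(0,\infty]$, one has $\lambda_1(s)\le\lambda_1(0)$ [3]. This does not compare two eccentric positions.

Monotonicity was also proved recently for the first positive Steklov eigenvalue [6]. We know of no monotonicity result with a coefficient strictly between $0$ and $\infty$, even for $\lambda_1$, and of none for the heat content beyond the Dirichlet case. We prove the following.

**Theorem 1.1.** *For each $n\ge2$ there is a constant $\kappa_n\in(0,\infty)$ such that*
$$\partial_sH(s,t)>0\qquad\text{for all }t>0$$
*whenever $0<s<R-r$ and one of the following holds:*

*(i) $\alpha r\ge\kappa_n$, with $\beta\in[0,\infty]$ arbitrary;*

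*(ii) $\beta R\ge\kappa_n$ and $s\le r$, with $\alpha\in[0,\infty]$ arbitrary.*

Part (i) contains (K2), and it covers a Dirichlet obstacle with every $\beta\in[0,\infty]$. The threshold is uniform in $t$, $s$, $R$ and $\beta$. Part (ii) allows an insulating obstacle, and covers all its positions when $R\le2r$.

**Corollary 1.2.** *On the same ranges of $s$, every moment $T_k$ increases strictly and $\lambda_1'(s)<0$.*

The threshold for $\alpha$ in (i) has the right order $1/r$, and the condition $s\le r$ in (ii) cannot simply be deleted:

**Theorem 1.3.** *For each $n\ge2$ there are $\kappa_n'>0$ and $R_n>1$ with the following property. If $\alpha r\le\kappa_n'$, $\beta=\infty$ and $R\ge R_nr$, then $H(s_1,t)>H(s_2,t)$ for some $s_1<s_2$ and some $t>0$.*

We do not determine the best value of $\kappa_n$. Nor do we treat the non-spherical configurations that [11] allows in the Dirichlet case.

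The reflection argument of [11] needs $u$ to vanish on the outer boundary. Moreover, under a Robin condition the first variation of $H$ contains a tangential gradient term of the wrong sign. We work instead with the angular derivatives of $u$ about the two centres, which satisfy a coupled system, and we determine their signs and bound their size. Monotonicity properties of this type were obtained in [2], by other means, for the eigenfunction in (K3). Our tools are the strong maximum principle, the Hopf–Friedman boundary lemma [8], the parabolic Harnack inequality [4], and a Robin version of Savo's variational formula [15].

## 2. Gradient comparison

Fix $0<s<\delta$ and put $\Omega=\Omega_s$ and $z=-u_t$. The letters $C,c$ denote positive constants depending only on $n$.

We use the following standard facts (see [5, 12]). The function $u$ is smooth on $\overline\Omega\times(0,\infty)$, satisfies $0\le u\le1$, and is positive off any Dirichlet sphere. As $t\to0$, $|\nabla u|=O(t^{-1/2})$. Continued by $1$ to $t\le0$, $u$ solves the heat equation in $\Omega\times\mathbb R$. The bound $u\le1$ and the semigroup property give $z\ge0$. Finally, as a coefficient increases to $\infty$, the solutions converge to the Dirichlet one, smoothly away from that sphere and from $t=0$.

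**Smoothed data.** For finite $\alpha,\beta$ we modify the initial value in a layer of width $\varepsilon$ along each sphere with a non-zero coefficient. Let $\phi$ be the radial harmonic function that equals $1$ on that sphere and satisfies its boundary condition. Take the initial value $\Theta(\phi)$ in the layer, where $\Theta$ is smooth, concave and non-decreasing, is a multiple of the identity on a neighbourhood of $[0,1]$, and is such that $\Theta(\phi)=1$ near the far edge of the layer.

This initial value satisfies the boundary conditions, and its Laplacian is non-positive and compactly supported in $\Omega$. The *smoothed solution* is therefore positive and smooth on $\overline\Omega\times[0,\infty)$ and non-increasing in $t$. It converges smoothly to $u$ for $t>0$ as $\varepsilon\to0$. So it suffices to prove the non-strict inequalities in Lemma 2.1 and Theorems 2.2 and 2.3 for smoothed solutions with finite $\alpha,\beta$ and sufficiently small $\varepsilon$.

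**The system.** The solution depends only on $t$, $x_1$ and $\sigma=|(x_2,\dots,x_n)|$. Define smooth functions $A,B$ by
$$sA=\partial_1u-y_1\frac{u_\sigma}{\sigma},\qquad sB=\partial_1u-x_1\frac{u_\sigma}{\sigma},\qquad\text{so that}\qquad\nabla u=Ax-By .$$
On a sphere centred at $0$ or $se_1$, let $N$ be the unit normal pointing away from the centre, and regard $u$ as a function of $\xi=N\cdot e_1$. Then
$$u_\xi=s|x|B\ \text{ on spheres about }0,\qquad u_\xi=s|y|A\ \text{ on spheres about }se_1.\tag{2.1}$$

The functions $sx_2A=(x_2\partial_1-y_1\partial_2)u$ and $sx_2B=(x_2\partial_1-x_1\partial_2)u$ are derivatives of $u$ along rotations, so they solve the heat equation. Hence
$$A_t=\Delta'A,\qquad B_t=\Delta'B,\qquad \Delta'=\Delta+2\sigma^{-1}\partial_\sigma .$$
On functions of $(x_1,\sigma)$, the operator $\Delta'$ is the Laplacian of $\mathbb R^{n+2}$. We apply maximum principles in the corresponding shell of $\mathbb R^{n+2}$, so the axis plays no special role.

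The function $x_2B$ inherits the boundary condition on $\Sigma_1$, and $x_2A$ inherits the one on $\Sigma_2$. Together with the conditions on $u$ itself, this gives, for finite coefficients,
$$\partial_\nu B+(\alpha-1/r)B=0,\qquad r^2A=(r^2-sx_1)B+\alpha ru\qquad\text{on }\Sigma_1,\tag{2.2}$$
$$\partial_\nu A+(\beta+1/R)A=0,\qquad R^2B=(R^2+sy_1)A+\beta Ru\qquad\text{on }\Sigma_2.\tag{2.3}$$

For a smoothed solution put $a=A/u$ and $b=B/u$, and define
$$Xf=f+x\cdot\nabla f,\qquad Yf=f+y\cdot\nabla f=Xf-s\,\partial_1f .$$
Since $x_2a$ and $x_2b$ are quotients of solutions by $u$, they are annihilated by $\partial_t-\Delta-2\nabla\log u\cdot\nabla$. They satisfy the Neumann condition on $\Sigma_2$ and $\Sigma_1$ respectively. That is,
$$f_t=\Delta'f+2aXf-2bYf\quad(f=a,b),\qquad Xb=0\text{ on }\Sigma_1,\qquad Ya=0\text{ on }\Sigma_2.\tag{2.4}$$
At $t=0$, both $a$ and $b$ are non-negative and bounded independently of $\varepsilon$. At that time $a$ vanishes outside the layer along $\Sigma_1$, and $b$ vanishes outside the layer along $\Sigma_2$.

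**Lemma 2.1.** *On a boundary sphere with finite coefficient, $\xi u_\xi\le C_0(R/\delta)^2u$ wherever $\xi\ge0$. Here $C_0$ depends only on $n$.*

*Proof.* Let $\varrho$ be the radius of the sphere and put $d=\delta\varrho/(6R)$. The cap $\{\xi\ge-\frac12\}$ is at distance at least $3d$ from the other sphere. Indeed, $|y|^2\le R^2-\delta r$ on the cap of $\Sigma_1$, and $|x|\ge R-s/2$ on the cap of $\Sigma_2$. Let $D\subset\Omega$ be the radial collar of width $d$ over the cap. Its face $S$ opposite the cap is at distance at least $d$ from $\partial\Omega$.

Let $p\in S$, and continue $u$ by $1$ to negative times. By the Harnack inequality, on $\{|x-p|\le3d/4\}\times[t-d^2,t]$ we have
$$u\le Cu(p,t+d^2)\le Cu(p,t).$$
Interior estimates then give $|\nabla^ju(x,t)|\le Cd^{-j}u(p,t)$ for $j=1,2$ and $|x-p|\le d/2$. Write $\xi=\cos\theta$, so that $u_\xi=-u_\theta/\sin\theta$. If $\theta\ge d/(4\varrho)$ at $p$, use the bound with $j=1$. Otherwise integrate $u_{\theta\theta}$ from the axis, where $u_\theta=0$. In both cases
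$$|u_\xi|\le C(R/\delta)^2u\quad\text{on }S.\tag{2.5}$$

Consider $\Sigma_1$. Put $g=x_1+|x|/2$ and $k=M/(sg)$, with $M\ge4$. The function $g$ is positive in $D$, convex and homogeneous of degree one. Also $|\nabla g|\le\frac32$, and $\partial_1g\ge\frac34$ in $D$. Therefore
$$Xk=0,\qquad Yk=-s\,\partial_1k\ge\frac{3M}{4g^2},\qquad\Delta'k\le\frac{9k}{2g^2},$$
so $\Delta'k+2aXk-2kYk<0$. By (2.4), $w=b-k$ satisfies
$$w_t<\Delta'w+2aXw-2bYw-2(Yk)w\ \text{ in }D,\qquad Xw=0\ \text{ on the cap}.$$
By (2.1) and (2.5), a choice $M=C(R/\delta)^2$ makes $w<0$ on $S$. Also $w<0$ at $t=0$, and $w\to-\infty$ as $g\to0$. The maximum principle and the boundary lemma give $w<0$ throughout. Where $x_1\ge0$ on $\Sigma_1$, it follows that $\xi u_\xi/u=sx_1b\le M$.

For $\Sigma_2$, take $g=y_1+|y|/2$. Then $Yk=0$ and $Xk\le-3M/(4g^2)$, and the same argument gives $a<k$. ∎

**Theorem 2.2.** *Suppose that $s\le r$ or $\alpha r\ge4C_0$. Then $A,B\ge0$. Moreover, let $\Sigma$ be $\Sigma_1$, or either boundary sphere if $s\le r$, and let $t>0$. If the coefficient of $\Sigma$ is finite, then $u_\xi>0$ on $\Sigma$. If it is infinite, then $|\partial_Nu|$ increases strictly with $\xi$ on $\Sigma$.*

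*Proof. Step 1: non-negativity.* Take a smoothed solution. At each point of $\Sigma_1$ we have
$$A\ge mB\quad\text{for some }m\in[0,1+s/r].$$
This is clear from (2.2) if $s\le r$ or $x_1\le0$. Otherwise $R/\delta<2$, and Lemma 2.1 gives $r^2(A-B)=\alpha ru-\xi u_\xi\ge0$. On $\Sigma_2$, (2.3) gives $B\ge m'A$ with $m'\in[0,2]$.

The spheres are disjoint, so there are positive smooth functions $\varphi_1,\varphi_2$ on the closed shell such that
$$\varphi_1>(1+s/r)\varphi_2,\qquad\partial_\nu\varphi_2+(\alpha-1/r)\varphi_2>0\qquad\text{on }\Sigma_1,$$
$$\varphi_2>2\varphi_1,\qquad\partial_\nu\varphi_1+(\beta+1/R)\varphi_1>0\qquad\text{on }\Sigma_2 .$$
Choose $\mu$ with $\mu\varphi_i>\Delta'\varphi_i$, and let $\eta>0$. The functions $A+\eta e^{\mu t}\varphi_1$ and $B+\eta e^{\mu t}\varphi_2$ are strict supersolutions and are initially positive.

Suppose there is a first time at which one of them vanishes. The zero must lie on the boundary. For the first function, a zero on $\Sigma_2$ is excluded by its strict Robin inequality. A zero on $\Sigma_1$ is excluded by
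$$A\ge mB\ge-m\eta e^{\mu t}\varphi_2>-\eta e^{\mu t}\varphi_1.$$
The second function is handled symmetrically. So neither vanishes, and $\eta\to0$ gives $A,B\ge0$.

*Step 2: strictness.* Return to $u$ itself. Suppose that $B$ vanishes at an interior point at time $t_0>0$. Then $B\equiv0$ and $\nabla u=Ax$ for $t\le t_0$. On $\Sigma_2$ we have $\partial_Nu\le0$ and $x\cdot N>0$, so $A=0$ and $\partial_Nu=0$ there. This forces $\beta=0$, and (2.3) gives $\partial_\nu A=0$. By the boundary lemma, $A\equiv0$ for $t\le t_0$. Thus $\nabla u\equiv0$ for these times, which is impossible because $\alpha+\beta>0$.

Hence $B>0$ in $\Omega$. If $s\le r$, then $y\cdot N>0$ almost everywhere on $\Sigma_1$, and the symmetric argument gives $A>0$ in $\Omega$.

If $\alpha<\infty$, then (2.2) and the boundary lemma give $B>0$ on $\Sigma_1$, that is, $u_\xi>0$. If $\alpha=\infty$, then $B=0$ on $\Sigma_1$, and $\partial_\xi\partial_Nu=sr\,\partial_NB>0$. The sphere $\Sigma_2$ is treated in the same way, using $A$. ∎

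For thin shells the bound in Lemma 2.1 is too weak. We now gain a factor $\delta/R$.

**Theorem 2.3.** *On a boundary sphere with finite coefficient, $\xi u_\xi\le C_1(R/\delta)\,u$ wherever $\xi\ge0$. Here $C_1$ depends only on $n$.*

*Proof.* By scaling and Lemma 2.1 we may assume $r=1$ and $\delta\le\delta_0$, where $\delta_0=\delta_0(n)\le1/20$ will be fixed below. Take a smoothed solution. Since $s<r$, Step 1 above gives $a,b\ge0$.

*Step 1: the main part of the barriers.* Put
$$Z=\frac{x+y}2,\qquad\zeta=\frac{Z_1}{|Z|},\qquad L=1+2\delta,\qquad\omega=\frac{|Z|^2}{L^2},\qquad g=Z_1+\frac{|Z|}2,$$
and let $D=\Omega\cap\{g>0\}$. In $\overline D$ we have $\zeta\ge-\frac12$, $g\le2$ and $0<1-\omega\le5\delta$. With $M=\Lambda/\delta$ and $\Lambda\ge1$ to be chosen, define
$$k_\pm=\frac M{sg}\pm\frac{MZ_1}{2L^2g}\ \ge\ \frac M{2sg}.$$
The two terms are homogeneous in $Z$ of degrees $-1$ and $0$. Since $X$ and $Y$ are the operators $1+Z\cdot\nabla\pm\frac s2\partial_1$, we find
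$$\frac{2g^2}MXk_\pm=-p\pm(m+q),\qquad\frac{2g^2}MYk_\pm=p\pm(m-q),$$
where
$$p=1+\frac\zeta2,\qquad m=\omega\zeta\Big(\zeta+\frac12\Big),\qquad q=\frac{s\omega(1-\zeta^2)}{4|Z|}.$$
Now $p-m=(1-\omega)p+\omega(1-\zeta^2)>q\ge0$, and $p+m-q\ge\frac34-\frac1{16}-\frac1{16}>\frac12$. Hence
$$Xk_+<0<Yk_-,\qquad Yk_+\ge\frac M{4g^2},\qquad Xk_-\le-\frac M{4g^2}.\tag{2.6}$$
Clearly $\Delta'k_\pm\le CM/(sg^3)$. Furthermore,
$$W:=k_-x-k_+y=\frac Mg\Big(e_1-\frac{Z_1Z}{L^2}\Big),\qquad W\cdot Z=\frac MgZ_1(1-\omega).$$
Since $x$ and $y$ differ from $Z$ by $\pm\frac s2e_1$, this gives
$$|W\cdot x|+|W\cdot y|\le C\Lambda/g,\qquad|k_+-k_-|\le M/g.\tag{2.7}$$

*Step 2: boundary terms.* Let $d_1=|x|-1$ and $d_2=R-|y|$. In $\overline D$,
$$d_1+d_2=\delta+\frac{2sZ_1}{|x|+|y|}\ge\frac\delta2 .$$
Let $\psi(\tau)=4\tau^{-1}\chi(\tau/\delta)$, where $\chi$ is a fixed smooth non-increasing function equal to $1$ on $[0,\frac1{10}]$ and to $0$ on $[\frac15,\infty)$. Then $\psi(d_1)$ and $\psi(d_2)$ have disjoint supports in $\overline D$, and $\psi\le\delta|\psi'|$. We claim that
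$$a<k_1:=k_-+\psi(d_1),\qquad b<k_2:=k_++\psi(d_2)\qquad\text{in }\overline D\times[0,\infty),\tag{2.8}$$
where the value $+\infty$ is allowed. This holds at $t=0$ for small $\varepsilon$, because $\psi\ge4/\varepsilon$ on $(0,\varepsilon]$. If (2.8) fails, consider a point of equality at the first time of failure.

*Case 1: $b=k_2$.* The point is not on $\Sigma_2$ or $\{g=0\}$, where $k_2=\infty$. On $\Sigma_1$ we would have $X(b-k_2)\le0$, contradicting $Xb=0>Xk_+=Xk_2$. So the point is interior, and (2.4) gives
$$0\le\Delta'k_2+2aXk_2-2bYk_2 .\tag{2.9}$$
We have $a\ge0$ and $b\ge k_+$. By (2.6), the contribution of $k_+$ to the right side is at most
$$\frac{CM}{sg^3}-\frac{M^2}{4sg^3}\le-\frac{\Lambda^2}{8\delta^3g^3}\tag{2.10}$$
once $\Lambda$ is large. The contribution of $\psi=\psi(d_2)$ is at most
$$\psi''+C|\psi'|+2(a-k_2)\psi+2|\psi'|\,(ax-k_2y)\cdot\frac y{|y|}.$$
This is non-decreasing in $a$, and $a\le k_-$ on the support of $\psi(d_2)$. Substitute $a=k_-$, and use (2.7), $|y|\ge\frac12$ and $M\psi\le\Lambda|\psi'|$. The contribution is then at most
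$$I:=\psi''-\psi|\psi'|+C\Lambda|\psi'|/g .$$

*Case 2: $a=k_1$.* The point is again interior, now because $Ya=0<Yk_-$ on $\Sigma_2$. So (2.9) holds with $k_1$ in place of $k_2$. Since $b\ge0$ and $a\ge k_-$, the contribution of $k_-$ is bounded by (2.10). The contribution of $\psi=\psi(d_1)$ is at most
$$\psi''+2(k_1-b)\psi-2|\psi'|\,(k_1x-by)\cdot\frac x{|x|}.$$
This is non-decreasing in $b$, because $y\cdot x/|x|\ge\frac12$ and $|\psi'|\ge2\psi$. Substitute $b=k_+$, and use (2.7) and $2\psi^2\le\psi|\psi'|$. We obtain the bound $I$ again.

*Step 3: conclusion.* If the argument $\tau$ of $\psi$ is at most $\delta/10$, then
$$I\le-8\tau^{-3}+C\Lambda g^{-1}\tau^{-2}\le C(\Lambda/g)^3.$$
Otherwise $I\le C\delta^{-3}+C\Lambda g^{-1}\delta^{-2}\le C\delta^{-3}+C(\Lambda/g)^3$. After multiplication by $\delta^3g^3$, both cases yield
$$0\le-\Lambda^2/8+C+C(\Lambda\delta)^3 .$$
This is false if we first take $\Lambda=\Lambda(n)$ large and then $\delta_0\le1/\Lambda$. Thus (2.8) holds.

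On both hemispheres $\{\xi\ge0\}$ we have $g\ge\frac14$. Hence $sb\le CM$ on the inner one and $sa\le CM$ on the outer one, and (2.1) completes the proof. ∎

The next estimate shows that a thin shell cools quickly enough to compensate for the factor $R/\delta$.

**Theorem 2.4.** *Suppose that $\delta\le r/20$ and $\alpha\delta,\beta\delta\le1$. On a boundary sphere $\Sigma$ with coefficient $\gamma>0$, we have $z\ge c\gamma u/\delta$ for all $t>0$.*

*Proof.* Take $r=1$. Let $d$ be the distance to $\Sigma$, and let $h=d_1+d_2=\delta+|x|-|y|$. Then $0<h<2\delta$ on $\overline\Omega$, and $|\nabla h|\le3\delta$ within distance $4\delta$ of $\Omega$. We first show that
$$z(x,t)\ge c\gamma/\sqrt t\qquad\text{if }x\in\overline\Omega,\ t>0,\ d(x)\le\sqrt t\le h(x).\tag{2.11}$$

Put $\ell=\sqrt t$, so that $\gamma\ell\le2$. Let $x_0$ be the point of $\Sigma$ nearest to $x$, and let $\theta$ be the angle from $x_0$ as seen from the centre of $\Sigma$. Define
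$$\varphi=e^{\gamma d}v_+^3,\qquad v=1-16(d^2+\theta^2)/\ell^2 .$$
The support of $\varphi$ lies within $\ell/2$ of $x_0$. It misses the other sphere, since $h(x_0)\ge\frac45\ell$. Thus $\varphi\in C^2(\overline\Omega)$ satisfies both boundary conditions. On its support $|\nabla v|^2\ge c(1-v)/\ell^2$, so
$$\Delta\varphi\ge\ell^{-2}e^{\gamma d}\,(cv-Cv^2-Cv^3)\ge-C\ell^{-2}\varphi .$$

Let $f(\tau)=\int_\Omega z(\cdot,\tau)\varphi=-\int_\Omega u(\cdot,\tau)\Delta\varphi$. Then
$$f(0+)=\gamma\int_\Sigma\varphi\ge c\gamma\ell^{n-1},\qquad f'=\int_\Omega z\,\Delta\varphi\ge-C\ell^{-2}f .$$
So $f(t/2)\ge c\gamma\ell^{n-1}$. Hence $z(x',t/2)\ge c\gamma/\ell$ at some $x'$ in the support of $\varphi$.

Now rescale lengths by $1/\ell$. Within distance $2$ of $x$, the boundary spheres have bounded curvature and bounded Robin coefficients, and they are at least $\frac12$ apart. The Harnack inequality holds there up to the boundary, with a constant depending only on $n$. Indeed, $e^{-\gamma d}z$ satisfies the Neumann condition on $\Sigma$. Its even reflection in $d$ solves a uniformly parabolic equation in divergence form with bounded coefficients, to which [4] applies. The same is true at the other sphere. A Harnack chain of bounded length from $x'$ through $x_0$ to $x$ gives $z(x,t)\ge cz(x',t/2)$. This proves (2.11).

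Since $u\le1$ and $h<2\delta$, for a small $c$ the function $w=z-c\gamma u/\delta$ is positive on the surface $\{t=h(x)^2\}$. It is also positive on $\Sigma$ for $0<t\le h(x)^2$. As $w$ solves the heat equation with the Robin conditions, the strong maximum principle and the boundary lemma exclude a first zero in $\{t>h(x)^2\}$. ∎

## 3. Heat content optimization

Write $(f*g)(t)=\int_0^tf(\tau)g(t-\tau)\,d\tau$. Formula (3.1) below is due to Savo [15, Theorem 10]. We derive it together with its Robin counterpart.

**Lemma 3.1.** *The function $H$ is differentiable in $s\in[0,\delta)$. Let $\Sigma$ be either boundary sphere, with radius $\varrho$. If its coefficient is infinite, then*
$$\partial_sH=\int_\Sigma\xi\;\partial_Nu*\partial_Nu\,dS.\tag{3.1}$$
*If its coefficient is finite, then*
$$\partial_sH=\frac2{n-1}\int_\Sigma(1-\xi^2)\,u_\xi*E\,dS,\qquad E=z+Ku-\frac{n-1}{2\varrho^2}\,\xi u_\xi,\tag{3.2}$$
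*where $K=\alpha^2+(n-1)\alpha/r$ on $\Sigma_1$ and $K=\beta^2-(n-1)\beta/R$ on $\Sigma_2$.*

*Proof.* Let $\chi$ be smooth, equal to $0$ near $\Sigma_1$ and to $1$ near $\Sigma_2$. For small $\eta$, the map $\Phi(x)=x+\eta\chi(x)e_1$ takes $\Omega_s$ onto $\Omega_{s+\eta}$ and is an isometry near the boundary. Let $u^\eta$ be the pull-back of the solution on $\Omega_{s+\eta}$. Its weak equation has unchanged boundary terms, density $j=1+\eta\,\partial_1\chi$, and diffusion matrix
$$P=j\,D\Phi^{-1}D\Phi^{-T}=\mathrm{Id}+\eta\big(\partial_1\chi\,\mathrm{Id}-e_1\otimes\nabla\chi-\nabla\chi\otimes e_1\big)+O(\eta^2).$$

Test the equation for $u^\eta(\tau)$ with $u(t-\tau)$, and the equation for $u(t-\tau)$ with $u^\eta(\tau)$. Subtract, integrate in $\tau$, and use $u^\eta_t*u=u^\eta*u_t+u^\eta-u$. The result is
$$H(s+\eta,t)-H(s,t)=\int_\Omega(j-1)(u+z*u^\eta)-\sum_{i,k}\int_\Omega(P-\mathrm{Id})_{ik}\,\partial_iu^\eta*\partial_ku .$$
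The energy estimate and uniqueness give $u^\eta\rightharpoonup u$ in $L^2(0,t;H^1)$. Moreover, $u$ is smooth down to $t=0$ on the support of $\nabla\chi$. Dividing by $\eta$, we obtain
$$\partial_sH=\int_\Omega\nabla\chi\cdot J,\qquad J=\Big(F-\sum_i\partial_iu*\partial_iu\Big)e_1+2\,\partial_1u*\nabla u,\qquad F=u+z*u .$$

Integration by parts in time gives $\nabla F=2z*\nabla u$, and hence $\operatorname{div}J=0$. It also gives
$$F=2u(t)-u(t/2)^2+2\int_0^{t/2}u(\tau)z(t-\tau)\,d\tau .$$
Together with $|\nabla u|=O(t^{-1/2})$, this shows that $F\in C^1(\overline\Omega)$ and $J\in C(\overline\Omega)$. It also shows that $F=0$ on a Dirichlet sphere, and that $F_\xi=2z*u_\xi$ on a sphere with finite coefficient. By the divergence theorem, $\partial_sH=\int_\Sigma J\cdot N$ for either sphere.

On $\Sigma$ we have $\nabla u=(\partial_Nu)N+\varrho^{-1}u_\xi(e_1-\xi N)$, so
$$J\cdot N=\xi\,(F+\partial_Nu*\partial_Nu)+(1-\xi^2)\,u_\xi*\Big(\frac2\varrho\,\partial_Nu-\frac{\xi u_\xi}{\varrho^2}\Big).$$
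This gives (3.1). For (3.2), insert $\partial_Nu=\alpha u$ on $\Sigma_1$ or $\partial_Nu=-\beta u$ on $\Sigma_2$. Then apply to the first term the identity
$$\int_\Sigma\xi f\,dS=\frac1{n-1}\int_\Sigma(1-\xi^2)f_\xi\,dS.\qquad∎$$

**Proof of Theorem 1.1.** Let $\kappa_n\ge\max(4C_0,4n)$. We choose a boundary sphere $\Sigma$, with radius $\varrho$ and coefficient $\gamma$, as follows. If $\delta>r/20$, take $\Sigma_1$ under (i) and $\Sigma_2$ under (ii). If $\delta\le r/20$, then $s<r$, and we take the sphere with the larger coefficient. In every case $\gamma\varrho\ge\kappa_n/2$, and Theorem 2.2 applies to $\Sigma$.

If $\gamma=\infty$, then $\partial_Nu*\partial_Nu$ increases strictly with $\xi$, so (3.1) is positive.

Let $\gamma<\infty$. Then $u_\xi>0$ on $\Sigma$, so the bound of Theorem 2.3 holds on the whole sphere. Also $K\ge\gamma^2/2$. We claim that
$$z+Ku\ge c\,\kappa_n\frac R{\delta\varrho^2}\,u\qquad\text{on }\Sigma\times(0,\infty).$$

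*Case 1: $\delta>r/20$.* Here $R/\delta\le21$ and $K\ge\kappa_n^2/(8\varrho^2)$.

*Case 2: $\delta\le r/20$ and $\gamma\delta\ge1$.* Here $R\le2\varrho$ and $K\ge\gamma/(2\delta)\ge\kappa_n/(4\varrho\delta)$.

*Case 3: $\delta\le r/20$ and $\gamma\delta<1$.* Again $R\le2\varrho$. Since $\gamma=\max(\alpha,\beta)$, Theorem 2.4 gives $z\ge c\kappa_nu/(\varrho\delta)$.

This proves the claim. Consequently, if $\kappa_n$ is large enough in terms of $n$,
$$E\ge(c\kappa_n-nC_1)\frac R{\delta\varrho^2}\,u\ge\frac u{\varrho^2}>0.\tag{3.3}$$
So (3.2) is positive. ∎

**Proof of Corollary 1.2.** For the moments, integrate in $t$. For the eigenvalue, let $\phi=\phi_1>0$. As $t\to\infty$, $e^{\lambda_1t}u$ converges in $C^\infty(\overline\Omega)$ to a positive multiple of $\phi$. Hence the solution $e^{-\lambda_1t}\phi$ satisfies $A,B\ge0$, and also $E\ge u/\varrho^2$ if $\gamma<\infty$. Step 2 of the proof of Theorem 2.2 applies to it unchanged.

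Since $\lambda_1$ is simple, the pull-back used in Lemma 3.1 gives
$$-\lambda_1'(s)=\int_\Omega\nabla\chi\cdot\big[(\lambda_1\phi^2-|\nabla\phi|^2)e_1+2\,\partial_1\phi\,\nabla\phi\big].$$
The field in brackets is divergence free. The same boundary computation shows that $-\lambda_1'(s)$ equals the right side of (3.1) or (3.2), with $u$, $z$ and convolution replaced by $\phi$, $\lambda_1\phi$ and multiplication. It is therefore positive. ∎

The last proof uses the dipole correction familiar from Ozawa's asymptotics for a small Neumann hole [13]. Those asymptotics already suggest a loss of monotonicity when $\alpha=0$.

**Proof of Theorem 1.3.** Take $r=1$ and $s=R-\ell$, with $\ell\ge2$ fixed and $R\to\infty$. It suffices to show that $T_1$ is larger for some $\ell>2$ than for $\ell=2$. The variational principle for the torsional rigidity reads
$$\frac{n^2}{R^2}T_1(s)=\max_\psi\Big\{\int_\Omega\Big(\frac{2n}R\psi-|\nabla\psi|^2\Big)-\alpha\int_{\Sigma_1}\psi^2\Big\},$$
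where $\psi\in H^1(\Omega)$ vanishes on $\Sigma_2$. Write $\psi=v+f$ with $v=(R^2-|y|^2)/(2R)$. Then $-\Delta v=n/R$, and $v\to x_1+\ell$ in $C^1$ on the unit ball. Integrating by parts, we get
$$\frac{n^2}{R^2}T_1(R-\ell)=\Gamma(R)+Q(\ell)+o(1),$$
where $\Gamma(R)$ does not depend on $\ell$, and
$$Q(\ell)=\max_f\Big\{2\int_{\Sigma_1}\frac{sx_1-1}R\,f-\int_\Omega|\nabla f|^2-\alpha\int_{\Sigma_1}(v+f)^2\Big\}.$$

Let $w=x_1|x|^{-n}/(n-1)$. It is harmonic, with $\partial_\nu w=x_1$ on $\Sigma_1$. Put
$$Q_\infty=\int_{|x|>1}|\nabla w|^2=\int_{\Sigma_1}x_1w,\qquad4\eta=\int_{x_1<-2}|\nabla w|^2>0 .$$

*Upper bound for $\ell=2$.* The field $V=\frac sR\nabla w+\frac x{R|x|^n}$ is divergence free, and $V\cdot\nu=(sx_1-1)/R$ on $\Sigma_1$. Also $\Omega\subset\{x_1>-2\}$, and the second term of $V$ tends to $0$ in $L^2(\Omega)$. Hence
$$Q(2)\le\max_f\int_\Omega\big(2V\cdot\nabla f-|\nabla f|^2\big)\le\int_\Omega|V|^2\le Q_\infty-4\eta+o(1).$$

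*Lower bound for a larger $\ell$.* Cutting off $w$ far away, we find $\ell=\ell(n)>2$ and a function $f$ supported in $\{|x|<\ell\}$ such that
$$2\int_{\Sigma_1}x_1f-\int_{|x|>1}|\nabla f|^2\ge Q_\infty-\eta .$$
This $f$ is admissible for $s=R-\ell$. Choose $\kappa_n'>0$ with $\kappa_n'\int_{\Sigma_1}(x_1+\ell+f)^2\le\eta$. Then $Q(\ell)\ge Q_\infty-2\eta-o(1)$, uniformly for $\alpha\le\kappa_n'$.

Thus $T_1(R-\ell)>T_1(R-2)$ for $R\ge R_n$. Since $T_1=\int_0^\infty H\,dt$, we have $H(R-\ell,t)>H(R-2,t)$ for some $t>0$. ∎
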